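# Short proofs of two theorems on greedy energy points

Claude

*Autonomous unpublished manuscript*

*Abstract:* López García and Saff proved that for $s>1$ no sequence of points on a rectifiable Jordan arc or closed curve asymptotically minimizes the Riesz $s$-energy. We derive this theorem directly from the tangent line inequality for $u^{-s}$. The argument needs no information on the spacing of nearly optimal configurations, treats arcs and closed curves together, and gives an explicit excess of energy. We also give a short proof of their theorem that greedy sequences for a general symmetric kernel have optimal energy, distribution and potential in the limit. There, one telescoping sum replaces the longest part of the original argument.

## 1. Introduction, background and notation

This note concerns the energy of point configurations that are built one point at a time. López García and Saff [8] found two opposite behaviors. In the potential theoretic setting, choosing each point greedily gives asymptotically minimal energy [8, Theorem 2.1]. For Riesz kernels with $s>1$ on a curve, no choice of points does [8, Theorem 2.9]. They call the second statement their main result. We prove both in full, by independent arguments.

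We begin with the definitions. Let $X$ be a locally compact Hausdorff space and let $A\subset X$ be compact and nonempty. Let $k:X\times X\to\mathbb R\cup\{+\infty\}$ be a symmetric, lower semicontinuous function, called the *kernel*. A configuration $\omega_N=\{x_1,\dots,x_N\}$, with repetitions allowed, has energy
$$E(\omega_N):=\sum_{i\ne j}k(x_i,x_j).$$
Write $\mathcal M_1(A)$ for the weak-star compact set of Radon probability measures on $A$, and put
$$U^\mu(x):=\int k(x,y)\,d\mu(y),\qquad W(\mu):=\int U^\mu\,d\mu,\qquad w(A):=\inf_{\mu\in\mathcal M_1(A)}W(\mu).$$
The kernel satisfies the *maximum principle* if $\sup_X U^\mu=\sup_{\operatorname{supp}\mu}U^\mu$ for all $\mu\in\mathcal M_1(A)$.

If $w(A)<\infty$, the infimum is attained, and a minimizer $\mu$ is called an *equilibrium measure*. Every such measure satisfies
$$\operatorname{supp}\mu\subset S_\mu^*:=\{x\in A:U^\mu(x)\le w(A)\}.\tag{1}$$
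These two classical facts are in Fuglede [5, Theorems 2.3 and 2.4]. Their brief proofs are recalled at the end of Section 3.

**Definition 1.1.** Given a sequence $(a_n)_{n\ge1}$ in a set $S\subset A$, let
$$\alpha_N:=\{a_1,\dots,a_N\},\qquad U_n(x):=\sum_{i<n}k(x,a_i),$$
so that $U_1=0$. The sequence is *greedy on $S$* if $U_n(a_n)=\inf_S U_n$ for every $n$.

The choices $S=A$ and $S=S^*_\mu$ give the greedy $k$-energy and greedy $(k,\mu)$-energy sequences of [8]. For the logarithmic kernel the construction goes back to Edrei [3] and Leja [6].

For the Riesz kernel $k_s(x,y)=|x-y|^{-s}$ in $\mathbb R^p$ we denote the energy by $E_s$. Let $\Gamma\subset\mathbb R^p$ be a rectifiable Jordan arc or closed Jordan curve, and let $L=\mathcal H_1(\Gamma)$ be its length.

**Definition 1.2.** Let $s>1$. Configurations $\omega_N\subset\Gamma$ of $N$ points are *asymptotically $s$-energy minimizing*, written $\{\omega_N\}\in\mathrm{AEM}(\Gamma;s)$, if
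$$\lim_{N\to\infty}\frac{E_s(\omega_N)}{N^{1+s}}=\frac{2\zeta(s)}{L^s}.\tag{2}$$

The name is justified by a theorem of Martínez-Finkelshtein, Maymeskul, Rakhmanov and Saff [10], who showed that configurations of least energy satisfy (2). Our proofs do not use that theorem.

Section 2 states the results and compares the proofs with earlier ones. Sections 3 and 4 contain the proofs.

## 2. Main results

### 2.1. The potential theoretic case: general kernels

**Theorem 2.1** (López García and Saff [8, Theorem 2.1])**.** *Assume one of the following:*

*(a) $k$ satisfies the maximum principle and $(a_n)$ is greedy on $A$;*

*(b) $w(A)<\infty$, $\mu$ is an equilibrium measure, and $(a_n)$ is greedy on $S_\mu^*$.*

*Then:*

*(i) $E(\alpha_N)/N^2\to w(A)$;*

*(ii) if $w(A)<\infty$ and there is only one equilibrium measure, then $\nu_N:=\frac1N\sum_{i=1}^N\delta_{a_i}$ converges to it in the weak-star topology;*

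*(iii) if $w(A)<\infty$, then $U_n(a_n)/n\to w(A)$.*

For Riesz kernels with $p-2\le s<p$, assertion (iii) is due to Siciak [11]. It takes up the largest part of the proof in [8]. There one supposes that a term falls short by $\epsilon$, estimates a block of preceding terms, and separates cases according to the sign of $w(A)$. An argument of the same type appears in [7, Section 7]. For spheres, Bilyk, Mastrianni, Matzke and Steinerberger [1, Section 2.4] deduce (iii) from equidistribution and general theorems on polarization.

We obtain (iii) from (i) through the inequality
$$\Big(w(A)-\frac{U_{N+1}(a_{N+1})}{N}\Big)^2\le w(A)\Big(w(A)-\frac{E(\alpha_N)}{N^2}\Big),\tag{3}$$
which holds once $k$ has been normalized to be nonnegative on $A\times A$. It is a discrete form of the familiar bound $f(x)^2\le2w\int_0^xf$ for functions with $f(0)=0$, $f\ge0$ and $f'\le w$.

The remaining ingredients are classical and also appear in [8]: semicontinuity, integration against $\mu$, and monotonicity of the potentials. A single use of semicontinuity serves for both (i) and (ii), so Choquet's theorem on minimal discrete energy need not be quoted. We work with Hausdorff spaces, as in the arXiv version of [8]; the journal version assumes a metric.

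### 2.2. The hypersingular case: sequences on Jordan arcs and curves

For $s>1$, let
$$\varphi(u):=u^{-s}-1+s(u-1),\qquad u>0,$$
be the height of $u^{-s}$ above its tangent line at $u=1$. Since $\varphi'(u)=s(1-u^{-s-1})$, the function $\varphi$ decreases strictly to $\varphi(1)=0$ and then increases strictly. Hence $\varphi\ge0$ and
$$c_s:=\min\{\varphi(4/5),\varphi(6/5)\}>0.$$
The next statement is [8, Theorem 2.9], strengthened by an explicit lower bound.

**Theorem 2.2.** *Let $s>1$, let $\Gamma\subset\mathbb R^p$ be a rectifiable Jordan arc or closed Jordan curve of length $L$, and let $x_0,x_1,\dots$ be distinct points of $\Gamma$. Then the sets $\mathcal X_n:=\{x_0,\dots,x_n\}$ satisfy*
$$\limsup_{n\to\infty}\frac{E_s(\mathcal X_n)}{n^{1+s}}\ge\frac{2}{L^s}\Big(\zeta(s)+\frac{c_s}{5}\Big).\tag{4}$$
*Thus $\{\mathcal X_n\}\notin\mathrm{AEM}(\Gamma;s)$. In particular, no greedy $k_s$-energy sequence on $\Gamma$ is asymptotically $s$-energy minimizing.*

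The only earlier proof we know is the one in [8]. It rests on a spacing theorem from [10], quoted as [8, Theorem 5.1]: for asymptotically minimizing configurations on an arc, the arclengths $d_{i,n}$ between consecutive points satisfy $\sum_i|d_{i,n}-L/n|\to0$. A contradiction is then reached by counting nearly regular gaps, using two tolerances and three index sets. The details for closed curves are left to the reader.

Our proof dispenses with the spacing theorem and with the count of nearly regular gaps. The tangent line inequality that produces the constant $\zeta(s)$ has a nonnegative remainder, and we bound that remainder from below directly.

Two ideas are borrowed. Grouping pairs by their separation in the ordering and applying convexity is the standard route to $\zeta(s)$, as in [10]. The observation that half of the gaps survive when the number of points grows by half is from [8]. The underlying phenomenon, that an infinite sequence cannot keep its gaps equal, goes back to de Bruijn and Erdős [2].

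The constant in (4) is not claimed to be sharp. For greedy sequences on the circle, the upper limit was determined by López-García and Wagner [9].

## 3. Proof of the result from Subsection 2.1

**Proof of Theorem 2.1.** The kernel is bounded below on $A\times A$, and adding a constant to it affects neither the hypotheses nor the conclusions. So assume that $k\ge0$ on $A\times A$. Write $w:=w(A)$ and $E_N:=E(\alpha_N)$.

The continuous functions $g$ on $A\times A$ with $0\le g\le k$ form an upward directed family with supremum $k$. Radon integrals commute with such suprema [4, Section 7.2]. Hence, for $\lambda\in\mathcal M_1(A)$ and $x\in A$,
$$U^\lambda(x)=\sup_g\int g(x,y)\,d\lambda(y),\qquad W(\lambda)=\sup_g\iint g\,d\lambda\,d\lambda.\tag{5}$$
For each $g$, the double integral is weak-star continuous in $\lambda$ by the Stone–Weierstrass theorem, and
$$\iint g\,d\nu_N\,d\nu_N\le\frac{E_N}{N^2}+\frac{\max g}{N}.$$
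Therefore, along any subnet on which $\nu_N$ converges to a measure $\lambda$,
$$w\le W(\lambda)\le\liminf\frac{E_N}{N^2}.\tag{6}$$
Every subsequence of $(\nu_N)$ has a convergent subnet, so $\liminf_{N\to\infty}E_N/N^2\ge w$. If $w=\infty$, the proof is complete.

Now let $w<\infty$. In case (a), put $S=A$ and let $\mu$ be any equilibrium measure. In case (b), put $S=S^*_\mu$. By (1), together with the maximum principle in case (a), we have $\mu(S)=1$ and $U^\mu\le w$ on $S$. The numbers
$$u_n:=U_{n+1}(a_{n+1})=\inf_SU_{n+1},\qquad n\ge0,$$
are nondecreasing because $k\ge0$. They satisfy $E_N=2\sum_{n=0}^{N-1}u_n$ and
$$u_n\le\int U_{n+1}\,d\mu=\sum_{i=1}^nU^\mu(a_i)\le nw.$$
Thus $E_N\le N(N-1)w$, which proves (i). By (6), every cluster point of $(\nu_N)$ is then an equilibrium measure, and (ii) follows by compactness.

Finally, put $d_n:=nw-u_n$. Then $d_0=0$ and $0\le d_{n+1}\le d_n+w$. Squaring and summing gives
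$$d_N^2=\sum_{n=0}^{N-1}(d_{n+1}^2-d_n^2)\le\sum_{n=0}^{N-1}(2wd_n+w^2)=w\,(N^2w-E_N).$$
This is (3). By (i) it yields $d_N/N\to0$, which proves (iii). $\square$

**Remark.** For completeness we recall the usual proofs of the two classical facts from Section 1, again with $k\ge0$ and $w<\infty$. By (5), $W$ is lower semicontinuous on the compact set $\mathcal M_1(A)$, so it has a minimizer.

For any minimizer $\mu$, the set $B=\{x\in A:U^\mu(x)>w\}$ is open in $A$, also by (5). Suppose that $\mu(B)>0$. Then $\nu=\mu|_B/\mu(B)$ has finite energy and $w<\int U^\mu\,d\nu<\infty$. For small $t>0$, the measure $(1+t)\mu-t\nu$ lies in $\mathcal M_1(A)$ and has energy
$$w-2t\Big(\int U^\mu\,d\nu-w\Big)+O(t^2)<w,$$
which is impossible. Hence $\mu(B)=0$, and (1) follows.

## 4. Proof of the result from Subsection 2.2

**Proof of Theorem 2.2.** Rescale so that $L=1$. Let $\Phi:[0,1]\to\Gamma$ be a parametrization by arclength, and choose $t_j\in[0,1]$ with $\Phi(t_j)=x_j$. The $t_j$ are distinct, and $|x_i-x_j|\le|t_i-t_j|$ whether or not $\Gamma$ is closed.

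For a given $n\ge1$, list $t_0,\dots,t_n$ in increasing order as $\tau_0<\dots<\tau_n$. Call the $n$ intervals $(\tau_i,\tau_{i+1})$ the *gaps at stage $n$*, and set
$$D_n:=\sum_{i=0}^{n-1}\varphi\big(n(\tau_{i+1}-\tau_i)\big).$$

Fix $1\le r\le n$ and put $u_i:=n(\tau_{i+r}-\tau_i)/r$ for $0\le i\le n-r$. Each gap lies in at most $r$ of the intervals $(\tau_i,\tau_{i+r})$, so $\sum_iu_i\le n$. Summing the identity $u^{-s}=1+s-su+\varphi(u)$ over these $n+1-r$ numbers gives
$$\Big(\frac rn\Big)^s\sum_{i=0}^{n-r}(\tau_{i+r}-\tau_i)^{-s}=\sum_iu_i^{-s}\ge n-(1+s)(r-1)+\sum_i\varphi(u_i).$$
The last sum equals $D_n$ when $r=1$, and it is nonnegative for every $r$. Divide by $nr^s$ and add over $r$:
$$\frac{E_s(\mathcal X_n)}{2n^{1+s}}\ge\sum_{r=1}^n\frac1{r^s}\Big(1-\frac{(1+s)(r-1)}{n}\Big)+\frac{D_n}{n}=\zeta(s)+o(1)+\frac{D_n}{n}.\tag{7}$$
The last step is dominated convergence, since $s>1$ and the factor in parentheses lies in $[-s,1]$.

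There are $2m$ gaps at stage $2m$, and only $m$ further points have been added by stage $3m$. So at least $m$ gaps belong to both stages. Such a gap, of length $\ell$, contributes
$$\varphi(2m\ell)+\varphi(3m\ell)\ge c_s$$
to $D_{2m}+D_{3m}$, because either $2m\ell\le4/5$ or $3m\ell\ge6/5$. Hence $D_{2m}+D_{3m}\ge c_sm$. For every $m\ge1$ we therefore have $D_n/n\ge c_s/5$ for at least one $n\in\{2m,3m\}$, and (7) gives (4).

Since $\mathcal X_n$ has $n+1\sim n$ points, (4) rules out (2). A greedy $k_s$-energy sequence consists of distinct points, because $U_n$ is infinite exactly at the points already chosen. So the conclusion applies to it as well. $\square$

**Remark.** The only property of $\Gamma$ used is that it is the image of $[0,L]$ under a $1$-Lipschitz map. Inequality (4) therefore holds on every path of length $L$ in a metric space, with self-intersections allowed.
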